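# DYNAMICAL AND STATIONARY LARGE DEVIATIONS FOR A BOUNDARY DRIVEN REVERSIBLE CELLULAR AUTOMATON

Claude

*Autonomous unpublished manuscript*

We construct a one-dimensional cellular automaton with finitely many states per cell, whose rule is deterministic, local and invertible, and we couple it to random reservoirs at the ends of an interval. For typical initial values of some auxiliary variables, the empirical density satisfies, in the diffusive scaling, the full dynamical large deviations principle of the weakly asymmetric exclusion process. The large deviations of the stationary state are governed by the quasi-potential, which at zero field is the Derrida–Lebowitz–Speer functional.

**1. Introduction.** The macroscopic fluctuation theory [2] describes a diffusive system out of equilibrium by a rate functional on density trajectories. Minimizing this functional over the trajectories which join the stationary profile to a given profile yields the *nonequilibrium free energy*. The program has been carried out for stochastic lattice gases. The dynamical principle was proved for exclusion processes in [15], with reservoirs in [1], and with reservoirs and a weak external field by Bertini, Landim and Mourragui [4]. The passage to the stationary state is the subject of [6, 12]. The resulting nonlocal free energy was computed in [1, 3, 11].

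All these results rely on independent noise acting on every bond. The noise is a substitute for ergodic properties which one would like to obtain from the dynamics. The physical question behind the theory is whether it holds when the bulk evolution is deterministic and reversible, and randomness comes only from the reservoirs.

For deterministic systems even the typical behavior is hard to derive [7]. Lefevere obtained diffusion and Fick's law for noninteracting particles among quenched scatterers [17, 18]. Canestrari, Liverani and Olla [9] derived the heat equation for the mean energy of a harmonic chain in which each site is forced by its own chaotic map, on a time scale which vanishes with the size of the system. For reversible cellular automata there is numerical evidence of Fourier's law [22], and there are exact results on integrable rules [19, 21], some with stochastic boundaries. Dynamical large deviations are known for hard spheres in the low density limit [5] and for the Kac ring [13]. We know of no system with deterministic reversible bulk dynamics for which the diffusive large deviations principle, or the nonlocal free energy, has been derived.

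This article provides such a system. It is a block cellular automaton in the sense of [23], and its bulk rule does not depend on the size $N$. We prove that it satisfies the large deviations principle of [4], with the same rate functional. In particular its hydrodynamic equation is the viscous Burgers equation. We then identify its nonequilibrium free energy.

The automaton cannot simply simulate the stochastic process. In a time of order $N^2$ the exclusion process makes of the order of $N^3$ independent choices, whereas the reservoirs supply only of the order of $N^2$ bits. There is a second obstruction, specific to large deviations. A possible history of duration $N$ involves $O(N)$ random bits, and so has probability at least $e^{-CN}$. The rate functional of [4] gives infinite cost to a displacement of mass in such a short time. Hence *no* history, however the reservoirs behave, may transport mass ballistically.

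In our model each random bit emitted by the reservoir crosses the whole system and is used on every second bond. At each use it is multiplied by a sign read from auxiliary tapes, the *keys*. These rotate at different random speeds, faster than the particles can move. As in the Kac ring [14], the content of the tapes is chosen once and for all, and the results hold for typical choices. We prove two properties of typical keys. The first is an approximate independence of the local currents, uniform in the particle configuration. The second is a Bessel inequality, valid for every history, which excludes ballistic transport. Together they determine the compensator of the exponential martingale up to superexponentially small errors.

The usual one and two blocks estimates rest on the Dirichlet form of the bulk noise, which is not available here. We replace them by an identity for the square of the height function, in the spirit of the $H^{-1}$ method of [10]. The idea of reusing random bits in a system with bounded memory comes from the theory of pseudorandom generators [20], although no result of that theory is needed. The analytic properties of the rate functional are taken from [4].

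The automaton is designed for the purpose. It is not Hamiltonian, its tapes are not affected by the particles, and its transport coefficients are those of the exclusion process. What the results show is that the macroscopic fluctuation theory requires neither bulk noise nor an infinite amount of information in each cell.

## 2. Notation and results.

*The automaton.* Fix $E\in\mathbb R$, $0<\rho_-\le\rho_+<1$ and an integer $n>|E|/2$. Set $b=E/(2n)$ and $\Lambda_N=\{-N+1,\dots,N\}$. The *bond* $x$ is the pair $(x,x+1)$. It is interior if $|x|<N$, while $\pm N$ are the boundary bonds.

Each cell $x\in\Lambda_N$ contains an occupation variable $\eta(x)\in\{0,1\}$ and sixty signs. The $j$th signs of the cells form *tape* $j$. Tapes $1,\dots,50$ are the *key tapes* and tapes $51,\dots,60$ the *mark tapes*. These numbers have not been optimized.

Time advances in ticks. At tick $\tau$ a *head*, with a finite register, sits on each bond $x\equiv\tau \pmod 2$. Each head on an interior bond applies a bijection to its register and its two cells. Then all heads move one bond to the right. There are three kinds of heads.

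- A *shift head* carries a set of tapes. It exchanges the two symbols of each of these tapes.
- A *stirring head* carries a sign $a$. It exchanges the two occupation variables if the product of $a$ and of the fifty key symbols of the left cell is $-1$.
- A *pump head* carries a queue of $2n+2$ signs. It acts only if the ten mark symbols of the left cell are $+1$. In that case, if $\eta(x)\ne\eta(x+1)$, it interchanges the value of the sign $\eta(x+1)-\eta(x)$ with the first sign of the queue. Then, whether or not $\eta(x)\ne\eta(x+1)$, it rotates the queue.

Stirring and pump heads also carry a parity bit, which flips at each move, and they act only when this bit is $0$. This completes the bulk rule. It is deterministic, invertible, independent of $N$, and it conserves the number of particles.

*The reservoirs.* The right reservoir absorbs the heads. The left one emits a head every two ticks, in trains of five. Train $k\ge0$ consists, in this order, of:

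- two shift heads carrying all the tapes;
- a shift head carrying $\{j:e_k^j=1\}$, with $e_k$ uniform on $\{0,1\}^{60}$;
- a stirring head with a uniform sign $a_k$;
- a pump head whose signs have mean $b$.

The parity bits are set so that the last two heads act on the bonds $x\equiv k\pmod 2$. If $k\equiv N\pmod 2$, then as the stirring head passes the bond $\pm N$ the adjacent occupation variable is replaced by a Bernoulli variable of mean $\rho_\pm$. All these random variables are independent. The heads initially inside the system are shift heads carrying no tape.

The passage of a shift head rotates a tape by one cell to the left. The key tapes are closed loops, so their content is described by $2N$-periodic sequences $\beta^1,\dots,\beta^{50}$. We call $\beta$ the *keys*.

For the mark tapes, choose distinct primes $p_{51},\dots,p_{60}$, each asymptotic to $(N/n)^{1/10}$. Their product $Q$ satisfies $N/Q\to n$. Mark tape $j$ displays $+1$ exactly once every $p_j$ cells. After each shift, the right reservoir overwrites the last symbol so as to continue this pattern.

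*The induced Markov chain.* A head acts on bond $x$ after the preceding head has acted on bond $x+1$. Since operations on disjoint cells commute, the heads may be thought of as crossing the system one at a time.

Let $\eta_k$ be the particle configuration left by the first $k$ trains, and let $o_k\in\mathbb Z^{60}$ be the offsets of the tapes. Put $B_k=\{x:|x|<N,\ x\equiv k \pmod 2\}$. Step $k$ consists of the following operations.

(i) The offsets become $o^j_{k+1}=o^j_k+2+e^j_k$.

(ii) For $x\in B_k$, the variables $\eta(x)$ and $\eta(x+1)$ are exchanged if $a_ks_k(x)=-1$, where
$$s_k(x)=\prod_{j=1}^{50}\beta^j(x+o^j_{k+1}).$$

(iii) Let $\mathcal P_k$ be the set of $x\in B_k$ such that $x+o^j_{k+1}\equiv0 \pmod{p_j}$ for all $j>50$. If $x\in\mathcal P_k$ holds exactly one particle, this particle is placed so that $\eta(x+1)-\eta(x)=\xi_k(x)$, a new independent sign of mean $b$.

(iv) If $k\equiv N\pmod 2$, the two end cells are resampled.

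By the Chinese remainder theorem, $|\mathcal P_k|\le 2n+2$ for large $N$. Thus no sign of the queue is used twice, as (iii) presupposes.

We write $\mathbb P$ and $\mathbb E$ for probability and expectation when the keys and the initial state $(\eta_0,o_0)$ are fixed. The $\sigma$-algebra generated by the steps before step $k$ is $\mathcal F_k$.

*The large deviations principles.* Let $\mathcal M$ be the compact space of measurable profiles $\rho:[-1,1]\to[0,1]$ with the weak topology, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(-1,1)$. The empirical density $\pi^N(\eta)\in\mathcal M$ equals $\eta(x)$ on $((x-1)/N,x/N]$. Set $\pi^N_t=\pi^N(\eta_k)$ for $t=k/N^2$, and interpolate linearly. Remark 3.7 shows that nothing changes if one observes instead the instantaneous state of the automaton at tick $10k$.

Let $\chi(a)=a(1-a)$ and fix $T>0$, $\gamma\in\mathcal M$. For $\pi\in C([0,T];\mathcal M)$ and a smooth function $H$ on $[0,T]\times[-1,1]$ which vanishes at $u=\pm1$, define
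$$\begin{aligned}\mathcal L_H(\pi)={}&\langle\pi_T,H_T\rangle-\langle\gamma,H_0\rangle-\int_0^T\langle\pi_t,\partial_tH_t+\tfrac12\Delta H_t\rangle\,dt\\&+\frac12\int_0^T\{\rho_+\nabla H_t(1)-\rho_-\nabla H_t(-1)\}\,dt-\frac E2\int_0^T\langle\chi(\pi_t),\nabla H_t\rangle\,dt,\end{aligned}$$
$$J_H(\pi)=\mathcal L_H(\pi)-\frac12\int_0^T\langle\chi(\pi_t),(\nabla H_t)^2\rangle\,dt,\qquad I_T(\pi|\gamma)=\sup_HJ_H(\pi).$$
This is the rate functional of the boundary driven weakly asymmetric exclusion process [4].

THEOREM 2.1. *There are sets $\mathcal G_N$ of keys, whose complements have uniform probability $O(N^{-q})$ for every $q$, with the following property. Take keys in $\mathcal G_N$, arbitrary initial offsets, and initial configurations such that $\pi^N_0\to\gamma$. Then, for all closed sets $\mathcal C$ and open sets $\mathcal O$ of $C([0,T];\mathcal M)$,*
$$\limsup_{N\to\infty}\frac1N\log\mathbb P(\pi^N\in\mathcal C)\le-\inf_{\mathcal C}I_T(\cdot|\gamma),\qquad \liminf_{N\to\infty}\frac1N\log\mathbb P(\pi^N\in\mathcal O)\ge-\inf_{\mathcal O}I_T(\cdot|\gamma).$$

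In particular, $\pi^N$ converges in probability to the weak solution of
$$\partial_t\rho+\tfrac E2\nabla\chi(\rho)=\tfrac12\Delta\rho,\qquad\rho_t(\pm1)=\rho_\pm,\qquad\rho_0=\gamma.\tag{2.1}$$

Let $\bar\rho$ be the stationary solution of (2.1). It is smooth and takes values in $[\rho_-,\rho_+]$. The *quasi-potential* is
$$V(\rho)=\inf_{T>0}\inf\{I_T(\pi|\bar\rho):\pi_T=\rho\}.$$
With the offsets taken modulo the periods of the tapes, $(\eta_{2k},o_{2k})$ is a finite homogeneous Markov chain. Let $\mu_N$ be any invariant law of this chain.

THEOREM 2.2. *Take keys in $\mathcal G_N$. For all closed sets $\mathcal C$ and open sets $\mathcal O$ of $\mathcal M$,*
$$\limsup_{N\to\infty}\frac1N\log\mu_N(\pi^N\in\mathcal C)\le-\inf_{\mathcal C}V,\qquad\liminf_{N\to\infty}\frac1N\log\mu_N(\pi^N\in\mathcal O)\ge-\inf_{\mathcal O}V.$$

If $E=0$ and $\rho_-<\rho_+$, it is proved in [1] that $V$ is the functional of Derrida, Lebowitz and Speer [11]:
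$$V(\rho)=\sup_F\int_{-1}^1\Big\{\rho\log\frac\rho F+(1-\rho)\log\frac{1-\rho}{1-F}+\log\frac{2F'}{\rho_+-\rho_-}\Big\}du.$$
Here $F$ ranges over the $C^1$ functions with $F'>0$ and $F(\pm1)=\rho_\pm$. This nonlocal functional is therefore the free energy of a system with deterministic reversible bulk dynamics.

The restriction to typical keys cannot be removed.

PROPOSITION 2.3. *If the probabilities are averaged over uniformly distributed keys, the upper bound of Theorem 2.1 fails for $\eta_0(x)=\mathbf 1\{x\le0\}$.*

**3. The large deviations principle.** In this section we prove Theorem 2.1, using a statement on the keys whose proof is postponed to Section 4. The constants $C$ never depend on $N$, on the keys in $\mathcal G_N$, or on the initial state. Unless otherwise indicated, sums over $k$ range over $0\le k<TN^2$.

3.1. *Good keys.* For $x\in B_k$ let
$$m_k(x)=\eta_k(x)+\eta_k(x+1),\qquad\sigma_k(x)=s_k(x)\{\eta_k(x+1)-\eta_k(x)\}.$$
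Step $k$ preserves the number of particles of the pair, and
$$\eta_{k+1}(x+1)-\eta_{k+1}(x)=a_k\sigma_k(x)+r_k(x).\tag{3.1}$$
Here $r_k=\xi_k\sigma_k^2-a_k\sigma_k$ on $\mathcal P_k$, and $r_k=0$ elsewhere. The sign $a_k$ is independent of $\mathcal F_k$ and $e_k$, which determine $\sigma_k$.

The *free evolution* from step $k_0$ starts from $(\eta_{k_0},o_{k_0})$ and uses the same random inputs, but omits operation (iii). Its variables carry a superscript $\circ$. Discrepancies between the two evolutions are created only at pump bonds, and are then transported by the exchanges (ii). Hence
$$\#\{x:\eta_k(x)\ne\eta_k^\circ(x)\}\le C(k-k_0).\tag{3.2}$$

Let $L=\lfloor N^{1/4}\rfloor$ and $R=\lfloor N^{4/5}\rfloor$. A bond $x$ is a *bulk* bond if $|x|\le N-10L$. A member $x_i$ of a family $(x_1,\dots,x_d)$ is *exposed* if no $x_l$ with $l\ne i$ lies in $[x_i,x_i+8L]$. Let $\mathcal G_N$ be the set of keys for which the following hold, for every $k_0$ and every state at step $k_0$.

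(G1) Let $L\le k-k_0<2L$ and $d\in\{2,4\}$. If $(x_1,\dots,x_d)$ is a family of bulk bonds of $B_k$ with an exposed member, then
$$\big|\mathbb E[\sigma^\circ_k(x_1)\cdots\sigma^\circ_k(x_d)\,|\,\mathcal F_{k_0}]\big|\le N^{-2}.$$

(G2) For every interval $D$ of at most $R$ bulk bonds, and *every* value of the random inputs,
$$\sum_{k=k_0}^{k_0+L-1}\Big(\sum_{x\in D\cap B_k}\sigma^\circ_k(x)\Big)^2\le6R^2.$$

PROPOSITION 3.1. *For every $q$, uniformly distributed keys belong to $\mathcal G_N$ with probability $1-O(N^{-q})$.*

For the rest of this section the keys belong to $\mathcal G_N$.

3.2. *Superexponential estimates.* A sequence of random variables $Z_N$ is *negligible* if $N^{-1}\log\mathbb P(|Z_N|>\delta)\to-\infty$ for every $\delta>0$. For a function $g$ on $[-1,1]$ put
$$Y_k(g)=\frac1N\sum_{x\in B_k}g(x/N)\,\sigma_k(x),\qquad d_k(g)=\frac1{N^2}\sum_{x\in B_k}g(x/N)^2\sigma_k(x)^2 .$$

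A *regular field* is a sequence of $\mathcal F_k$-measurable functions $g_k$ on $[-1,1]$ such that, for some constant $C$:

- each $g_k$ is bounded by $C$ and has Lipschitz constant at most $C$;
- $\|g_{k+1}-g_k\|_\infty\le C/N$, except for at most $C$ deterministic values of $k$, called exceptional.

For a regular field we abbreviate $Y_k=Y_k(g_k)$ and $d_k=d_k(g_k)$.

LEMMA 3.2. *If $W$ is a set of $L$ consecutive steps, none of them exceptional, then $\sum_{k\in W}Y_k^2\le C$ for every value of the random inputs.*

PROOF. Let $k_0=\min W$. Divide the bulk bonds into at most $3N/R$ intervals $D$, each with at most $R$ bonds. In $Y_k$, drop the other bonds, replace $\sigma_k$ by the free evolution from $k_0$, and replace $g_k$ on each $D$ by a value of $g_{k_0}$ on $D$. By (3.2) and regularity, the error is $O(R/N)$. The squares of these errors add up to $O(LR^2/N^2)=o(1)$.

By the Schwarz inequality and (G2), the squares of the remaining terms add up to at most $CN^{-2}(3N/R)^2\,6R^2\le C$. □

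LEMMA 3.3. *For every regular field, $N^{-1}\sum_k(Y_k^2-d_k)$ and $N^{-1}\sum_kY_k^4$ are negligible.*

PROOF. Let $W_j=[jL,(j+1)L)$. We discard $W_0$, the last incomplete window, and those $W_j$ for which $W_{j-1}\cup W_j$ contains an exceptional step. The discarded windows contribute $O(L)$ to the sums.

Fix one of the remaining windows. Put $k_0=(j-1)L$ and let $\mathbb E'$ denote the conditional expectation given $\mathcal F_{k_0}$. For $k\in W_j$, define $\tilde Y_k$ and $\tilde d_k$ by using only bulk bonds, the function $g_{k_0}$, and the free evolution from $k_0$. Then
$$|Y_k-\tilde Y_k|\le CL/N,\qquad|d_k-\tilde d_k|\le CL/N^2.$$

The larger of two distinct bonds is exposed. Hence (G1) gives $|\mathbb E'[\tilde Y_k^2-\tilde d_k]|\le CN^{-2}$.

Next, let $x_1\le x_2\le x_3\le x_4$ have no exposed member. Then $x_3=x_4$ and $x_2-x_1\le8L$. Moreover, either $x_1=x_2$ or $x_3-x_2\le8L$. There are $O(N^2+NL^2)=O(N^2)$ such families, so (G1) gives $\mathbb E'\tilde Y_k^4\le CN^{-2}$. In particular $\mathbb E'|\tilde Y_k|\le CN^{-1/2}$. Since $L\le N^{1/4}$, we conclude that
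$$|\mathbb E'[Y_k^2-d_k]|\le CN^{-5/4},\qquad\mathbb E'Y_k^4\le CN^{-2}.$$

Let $X_j$ be either $\sum_{k\in W_j}(Y_k^2-d_k)$ or $\sum_{k\in W_j}Y_k^4$. By Lemma 3.2, $|X_j|\le C$. By the last display, $|\mathbb E'X_j|+\mathbb E'X_j^2\le CLN^{-5/4}$. Therefore, for every real $\theta$,
$$\mathbb E'e^{\theta X_j}\le1+\theta\,\mathbb E'X_j+C_\theta\,\mathbb E'X_j^2\le\exp\{C_\theta LN^{-5/4}\}.$$

The variable $X_j$ is $\mathcal F_{(j+1)L}$-measurable. We may thus iterate this bound over the even $j$, and separately over the odd $j$. The Schwarz inequality then yields
$$\mathbb E\exp\Big\{\theta\sum_jX_j\Big\}\le\exp\{C_\theta N^{3/4}\}.$$
As $\theta$ is arbitrary, Chebyshev's inequality proves the lemma. □

COROLLARY 3.4. *If a regular field satisfies $\sum_k\|g_k\|_\infty^2\le vN^2$ for a constant $v>0$, then*
$$\limsup_{N\to\infty}\frac1N\log\mathbb P\Big(\max_l\Big|\sum_{k<l}a_kY_k\Big|>\delta N\Big)\le-\frac{\delta^2}{4v}.$$

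PROOF. We have $\sum_kd_k\le vN$. By Lemma 3.3, $\sum_kY_k^2\le2vN$ outside an event of superexponentially small probability. Apply the maximal inequality to the supermartingales $\exp\sum_{k<l}\{\theta a_kY_k-\theta^2Y_k^2/2\}$ with $\theta=\pm\delta/(2v)$. □

The next estimate says that the pumps sample the bonds without bias. For a bounded function $\varphi$ on $[0,T]\times[-1,1]$, write $\varphi_k(x)=\varphi(k/N^2,x/N)$ and
$$U_N(\varphi)=\frac1{N^3}\sum_k\sum_{x\in B_k}\varphi_k(x)\,\sigma_k(x)^2.$$

LEMMA 3.5. *For every bounded deterministic $\varphi$, the following sequence is negligible:*
$$\frac1{N^2}\sum_k\sum_{x\in\mathcal P_k}\varphi_k(x)r_k(x)-\frac E2\,U_N(\varphi).$$

PROOF. On $\mathcal P_k$ we have $r_k=b\sigma_k^2+(\xi_k-b)\sigma_k^2-a_k\sigma_k$. The last two terms produce a martingale with bounded increments, whose contribution is negligible by Azuma's inequality. Since $bN/Q\to E/2$, it remains to show that $N^{-2}\sum_kZ_k$ is negligible, where
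$$Z_k=\sum_{x\in B_k}\varphi_k(x)\,\sigma_k(x)^2\big(\mathbf 1\{x\in\mathcal P_k\}-Q^{-1}\big).$$

The variable $Z_k$ is bounded and $\mathcal F_{k+1}$-measurable. We claim that $\mathbb E[Z_k|\mathcal F_{k-L}]=o(1)$ uniformly for $k\ge L$. Granting this, apply Azuma's inequality along each residue class of $k$ modulo $L+1$. The probability of a deviation of size $\delta$ is then at most $CL\exp\{-c\delta^2N^2/L\}$, which proves the lemma.

To prove the claim, define $Z_k^\circ$ with the free evolution from $k-L$. Given $\mathcal F_{k-L}$, this evolution is independent of the mark offsets. By Fourier inversion, a binomial variable with parameters $L+1$ and $1/2$ lies in any given class modulo $p$ with probability $p^{-1}\{1+O(p\cos^L(\pi/p))\}$. Since $p_j^2\le CN^{1/5}$, it follows that
$$\mathbb P(x\in\mathcal P_k|\mathcal F_{k-L})=(1+o(1))/Q$$
uniformly in $x\in B_k$. Hence $\mathbb E[Z^\circ_k|\mathcal F_{k-L}]=o(1)$.

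By (3.2), $|Z_k-Z_k^\circ|\le CL/Q+C\mathcal N$, where $\mathcal N$ counts the bonds of $\mathcal P_k$ which contain a discrepancy before step $k$. Such a discrepancy was created at a bond $y\in\mathcal P_{k-i}$, for some $1\le i\le L$. It was then carried to a bond $x$ with $|x-y|\le i$. For each $i$ there are at most $4n+4$ starting cells, and their destinations do not depend on the mark variables $e^j_l$ with $l>k-i$.

The bond $x$ belongs to $\mathcal P_k$ only if, for each $j>50$, the prime $p_j$ divides
$$x-y+o^j_{k+1}-o^j_{k-i+1}\in[i,4i].$$
This is impossible if $4i<\min_jp_j$. Otherwise, by unimodality of the binomial law, it has probability at most
$$\prod_{j>50}C(p_j^{-1}+i^{-1/2})\le CQ^{-1/2}.$$
Thus $\mathbb E[\mathcal N|\mathcal F_{k-L}]\le CLQ^{-1/2}=o(1)$, and the claim follows. □

3.3. *Local equilibrium.* For $|x|\le N$, let $h_k(x)$ be $\sum_{y\le x}\eta_k(y)$ minus the net number of particles which entered from the left before step $k$. This height function is $1$-Lipschitz in $x$, and it changes by at most one in a step. By (3.1), for $x\in B_k$,
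$$h_{k+1}(x)=\tfrac12\{h_k(x-1)+h_k(x+1)\}-\tfrac12\{a_k\sigma_k(x)+r_k(x)\}.\tag{3.3}$$
Moreover, $h_k(x+1)-h_k(x-1)=m_k(x)$.

LEMMA 3.6. *Let $\varphi$ be bounded, and continuous except at finitely many times. Let $\pi\in C([0,T];\mathcal M)$ and $\delta,A>0$. There is a neighborhood $\mathcal O$ of $\pi$ such that, for large $N$,*
$$\mathbb P\Big(\pi^N\in\mathcal O,\ \Big|U_N(\varphi)-\int_0^T\langle\chi(\pi_t),\varphi_t\rangle\,dt\Big|>\delta\Big)\le e^{-AN}.$$

PROOF. Since $\sigma_k^2\le1$, we may assume that $\varphi$ is smooth with compact support in $(0,T)\times(-1,1)$. Let $\kappa_\varepsilon$ be a smooth even probability density supported in $[-\varepsilon,\varepsilon]$, with $\varepsilon$ small. For a function $f$ on a parity class of $\mathbb Z$, let $f^\varepsilon(x)$ be the average of the values $f(x+2i)$ with weights proportional to $\kappa_\varepsilon(2i/N)$.

For $y\not\equiv k$ and $x\equiv k\pmod 2$, near the support of $\varphi$, set
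$$\zeta_k(y)=h_k(y)-h_k^\varepsilon(y),\qquad\bar\zeta_k(x)=\tfrac12\{\zeta_k(x-1)+\zeta_k(x+1)\}.$$
Then $|\zeta_k|\le\varepsilon N$. From (3.3),
$$\zeta_{k+1}=\bar\zeta_k-\tfrac12a_k(\sigma_k-\sigma_k^\varepsilon)-\tfrac12(r_k-r_k^\varepsilon),$$
$$\bar\zeta_k(x)^2=\tfrac12\{\zeta_k(x-1)^2+\zeta_k(x+1)^2\}-\tfrac14(m_k-m_k^\varepsilon)(x)^2.$$

Let $\Phi_k=\sum_{y\not\equiv k}\varphi_k(y)\zeta_k(y)^2$. Note that
$$\tfrac12\{\varphi_{k+1}(y-1)+\varphi_{k+1}(y+1)\}-\varphi_k(y)=O(N^{-2}),\qquad\sum_x|r_k-r_k^\varepsilon|(x)\le C.$$
It follows that
$$\Phi_{k+1}-\Phi_k=\frac14\sum_{x\in B_k}\varphi_{k+1}\{(\sigma_k-\sigma^\varepsilon_k)^2-(m_k-m^\varepsilon_k)^2\}-N^2a_kY_k(g_k)+O(\varepsilon N).\tag{3.4}$$
Here $g_k$ is the piecewise linear function whose values at the points $x/N$, $x\in B_k$, are
$$N^{-1}\{\varphi_{k+1}\bar\zeta_k-(\varphi_{k+1}\bar\zeta_k)^\varepsilon\}(x).$$
The increments of $h$ in space and in time are bounded by one. Hence $g_k$ is a regular field, and $\|g_k\|_\infty\le C\varepsilon$.

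For fixed $x$ and those $k$ with $x\in B_k$, we have $\sigma_k^\varepsilon(x)=Y_k(g)$. The function $g$ is deterministic, with a Lipschitz norm bounded in terms of $\varepsilon$ only. By Lemma 3.2, the time average of $|\sigma_k^\varepsilon(x)|$ is at most $C_\varepsilon L^{-1/2}$. We may therefore remove $\sigma_k^\varepsilon$ when we sum (3.4) over $k$ and divide by $N^3$. Since $m^2=2m-\sigma^2$, we also have
$$\sigma^2-(m-m^\varepsilon)^2=2\{\sigma^2-m+mm^\varepsilon-\tfrac12(m^\varepsilon)^2\}.$$

The functional $\Phi_k$ vanishes at the first and last steps. Passing to Riemann sums, we obtain
$$U_N(\varphi)=X_\varepsilon(\pi^N)+\frac2N\sum_ka_kY_k(g_k)+O(\varepsilon)+o(1),$$
with deterministic bounds on the errors, where
$$X_\varepsilon(\pi)=\int_0^T\big\langle\varphi_t,\ \pi_t-2\pi_t\,(\kappa_\varepsilon*\pi_t)+(\kappa_\varepsilon*\pi_t)^2\big\rangle\,dt.$$

By Corollary 3.4, the martingale term exceeds $\delta/4$ in absolute value with probability at most $\exp\{-cN\delta^2/\varepsilon^2\}$ for large $N$. For the given path $\pi$, $X_\varepsilon(\pi)$ converges to $\int_0^T\langle\chi(\pi_t),\varphi_t\rangle dt$ as $\varepsilon\downarrow0$. Choose $\varepsilon$ small, and then choose $\mathcal O$ using the continuity of $X_\varepsilon$. □

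REMARK 3.7. No history transports mass ballistically. Let $g$ be smooth with compact support in $(-1,1)$, and let $k_0\le k\le k_0+N$. By (3.3), the quantity
$$\frac1N\sum_{y\not\equiv k}g(y/N)\{h_k(y)-h_{k_0}(0)\}$$
has increments $-\frac12a_kY_k(g)+O(1/N)$. By Lemma 3.2, it varies by $O(N/\sqrt L)$ in $N$ steps. Since $h_k$ is $1$-Lipschitz, we get $\max_x|h_k(x)-h_{k_0}(x)|=o(N)$, uniformly over all histories.

At tick $10k$, the height of the automaton at the bond $x$ is within $O(1)$ of $h_l(x)$, for some $l$ with $|l-k|\le N$. Its empirical density is therefore uniformly close to $\pi^N(\eta_k)$.

3.4. *Upper bound.* Let $\mathcal H$ be the linear span of the functions $\mathbf 1_{[\tau,T]}(t)H(t,u)$, where $0\le\tau<T$ and $H$ is smooth and vanishes at $u=\pm1$. For such a function with $\tau>0$, define $\mathcal L$ by the formula of Section 2 on the interval $[\tau,T]$, with $\pi_\tau$ in place of $\gamma$. Extend $\mathcal L_H$ by linearity, and define $J_H$ as before.

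For $H\in\mathcal H$, the functions $g_k=\nabla H(k/N^2,\cdot)$ form a regular field. The random variable
$$M^H=\exp\sum_k\{a_kY_k-\log\cosh Y_k\}$$
has mean one.

LEMMA 3.8. *For $H\in\mathcal H$ we have $M^H\le e^{CN}$. Moreover, given a path $\pi$ and $\delta,A>0$, there is a neighborhood $\mathcal O$ of $\pi$ such that, for large $N$,*
$$\mathbb P\big(\pi^N\in\mathcal O,\ |N^{-1}\log M^H-J_H(\pi)|>\delta\big)\le e^{-AN}.$$

PROOF. Suppose first that $H$ is smooth, and let
$$F_k=\sum_{x\in B_k}m_k(x)H_k(x)=N\langle\pi^N(\eta_k),H_{k/N^2}\rangle+O(1).$$
In $F_{k+1}$, the two cells of a bond $x\in B_k$ have weights $H_{k+1}(x-1)$ and $H_{k+1}(x+1)$. This remains true next to the boundary, because $H$ vanishes there. A Taylor expansion and (3.1) give
$$\begin{aligned}F_{k+1}-F_k={}&\frac1{N^2}\sum_{x\in B_k}m_k(x)(\partial_tH+\tfrac12\Delta H)_k(x)+a_kY_k+\frac1N\sum_{x\in\mathcal P_k}(\nabla H)_k(x)r_k(x)\\&+\frac{\mathbf 1\{k\equiv N\}}N\big\{\eta_{k+1}(-N+1)g_k(-1)-\eta_{k+1}(N)g_k(1)\big\}+O(N^{-2}).\end{aligned}\tag{3.5}$$
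For $H\in\mathcal H$, apply this identity to each of the finitely many summands of $H$ on its own time interval.

Summing over $k$ shows that $|\sum_ka_kY_k|\le CN$, which is the first assertion.

The boundary variables in (3.5) are independent Bernoulli variables. By Hoeffding's inequality they may be replaced by their means, with a negligible error. Denote by $\mathcal L^0_H$ the functional $\mathcal L_H$ without the term containing $E$. Lemma 3.5 shows that, up to a negligible error,
$$\frac1N\sum_ka_kY_k=\mathcal L^0_H(\pi^N)-\frac E2\,U_N(\nabla H).$$

On the other hand, $|\log\cosh y-y^2/2|\le y^4$. By Lemma 3.3, $N^{-1}\sum_k\log\cosh Y_k$ differs from $\frac12U_N((\nabla H)^2)$ by a negligible amount. Since $\mathcal L^0_H$ is continuous, Lemma 3.6 completes the proof. □

As $\mathbb EM^H=1$, the neighborhood of Lemma 3.8 satisfies
$$\mathbb P(\pi^N\in\mathcal O)\le e^{-AN}+e^{-N\{J_H(\pi)-\delta\}}.$$
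Optimizing over $H$ and taking finite covers proves the upper bound for compact sets.

It remains to check exponential tightness. Let $G$ be smooth with compact support in $(-1,1)$. By (3.5), for $s<t$,
$$|\langle\pi^N_t-\pi^N_s,G\rangle|\le\frac1N\Big|\sum_{sN^2\le k<tN^2}a_kY_k(\nabla G)\Big|+C(t-s)+o(1).$$
Apply Corollary 3.4 to the field equal to $\nabla G$ on a time interval of length $\tau$, and to zero elsewhere. For every $\delta>0$ we obtain
$$\lim_{\tau\downarrow0}\limsup_{N\to\infty}\frac1N\log\mathbb P\Big(\sup_{|t-s|\le\tau}|\langle\pi^N_t-\pi_s^N,G\rangle|>\delta\Big)=-\infty.$$
Countably many such $G$ determine the topology of the compact space $\mathcal M$. Exponential tightness follows from the Arzelà–Ascoli theorem, and the upper bound extends to closed sets.

3.5. *Lower bound.* Our functional $I_T$ is the one denoted $\hat I_T$ in [4]. The rate function of [4] equals $\hat I_T$ on paths of finite energy, and $+\infty$ elsewhere. The two coincide. Indeed, for $E=0$ it is observed at the end of Section 2 of [4] that finiteness of $\hat I_T$ implies finite energy. Furthermore, finiteness of $\hat I_T$ does not depend on $E$, because the term containing $E$ is bounded by $C\{\int\langle\chi(\pi),(\nabla H)^2\rangle dt\}^{1/2}$.

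We may therefore use the following results of [4].

(a) The level sets of $I_T(\cdot|\gamma)$ are compact in $C([0,T];\mathcal M)$ (Theorem 4.2 and Lemma 4.3 there).

(b) Every path of finite cost is a limit of paths $\pi$, with convergence of the costs, for each of which there is $H\in\mathcal H$ such that $I_T(\pi|\gamma)=J_H(\pi)$ and
$$\mathcal L_G(\pi)=\int_0^T\langle\chi(\pi_t)\nabla H_t,\nabla G_t\rangle\,dt\tag{3.6}$$
for all smooth $G$ vanishing at $u=\pm1$ (Theorem 5.1 and Lemma 5.7 there).

By (b), it suffices to prove the lower bound for a neighborhood $\mathcal O$ of such a path $\pi$.

Equation (3.6) has at most one solution. Let $w$ be the difference of two solutions. Expanding in the eigenfunctions of the Dirichlet Laplacian, and using that $\chi$ is Lipschitz and $\nabla H$ is bounded, we get
$$\|w_t\|_2\le C\int_0^t(t-s)^{-1/2}\|w_s\|_2\,ds.$$
Iteration gives $w=0$.

Let now $\pi'\ne\pi$. Then (3.6) fails at $\pi'$ for some $G$. Multiplying $G$ by a small constant of suitable sign, we may assume that $J_{H+G}(\pi')>J_H(\pi')$. Apply Lemma 3.8 to $H$ and to $H+G$, with $A$ large. We find a neighborhood $\mathcal O'$ of $\pi'$ and $c>0$ such that
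$$\mathbb E[M^H;\pi^N\in\mathcal O']\le e^{-cN}\,\mathbb EM^{H+G}+2e^{(C-A)N}\longrightarrow0.$$

By exponential tightness and the bound $M^H\le e^{CN}$, the complement of a suitable compact set also contributes $o(1)$ to $\mathbb EM^H=1$. A finite cover therefore shows that $\mathbb E[M^H;\pi^N\in\mathcal O]\to1$ for every open neighborhood $\mathcal O$ of $\pi$.

Given $\delta>0$, shrink $\mathcal O$ so that Lemma 3.8 applies at $\pi$ with $A$ large. Then
$$\mathbb P(\pi^N\in\mathcal O)\ge(1-o(1))\,e^{-N\{J_H(\pi)+\delta\}}.$$
Since $J_H(\pi)=I_T(\pi|\gamma)$, this completes the proof of Theorem 2.1. □

**4. The keys.** In this section the symbols of the key tapes are independent uniform signs. We write $P_\beta$ for their law and $\|\cdot\|_p$ for the $L^p(P_\beta)$ norm. We prove Propositions 3.1 and 2.3.

4.1. *Backward paths.* Fix $k_0$ and the offsets $o=o_{k_0}$. Let $k_0\le k<k_0+2L$, and let $x\in B_k$ be a bulk bond. For $w\in\{x,x+1\}$, undoing the exchanges gives
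$$\eta^\circ_k(w)=\eta_{k_0}(\lambda_k(w)).$$
The map $\lambda_k$ is injective and does not depend on $\eta_{k_0}$.

At step $k-i$, with $i\ge1$, the backward path from $w$ lies on a bond $y$ with $|y-x|\le i$. In particular it never reaches the boundary. On tape $j$ it reads the symbol of index $y+o^j_{k-i+1}$. Each offset grows by at least two in a step, so
$$x-2L+o^j<y+o^j_{k-i+1}\le x+o^j_{k+1}-i.\tag{4.1}$$
Thus *on every key tape, the symbol which enters $s_k(x)$ has a larger index than all symbols read by the backward paths from $x$ and $x+1$.*

On tape $j$, all indices associated in this way with bulk bonds lie in $(o^j-N+8L,\ o^j+N-4L]$. Distinct indices therefore refer to distinct symbols of the closed tape.

4.2. *Proof of Proposition 3.1.* We begin with (G1). Expand the product $\sigma_k^\circ(x_1)\cdots\sigma_k^\circ(x_d)$ according to the cells $w_l\in\{x_l,x_l+1\}$ and their origins $y_l=\lambda_k(w_l)$. The conditional expectation in (G1) becomes a sum of at most $(8L)^4$ terms $\pm\Gamma\prod_l\eta_{k_0}(y_l)$, where
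$$\Gamma=\mathbb E\prod_{l=1}^ds_k(x_l)\,\mathbf 1\{\lambda_k(w_l)=y_l\}.$$
The quantity $\Gamma$ depends on the keys, but not on the particle configuration.

Let $x$ be the exposed member. Decompose $\Gamma=\sum_z\Gamma_z$ according to the value $z\in\mathbb Z^{50}$ of the key offsets $(o^j_{k+1})_{j\le50}$. Let $q_z$ be the probability of this value. These offsets are independent shifted binomial variables with more than $L$ trials, so $\max_zq_z\le L^{-25}$.

Call a symbol of tape $j$ *remote* if its index exceeds $x+o^j+6L$. Since $z_j\le o^j+6L$, the symbol of index $x+z_j$ is not remote. By (4.1), the members larger than $x+8L$ involve only remote symbols. The members smaller than $x$, and the backward paths from $x$ and $x+1$, involve only indices smaller than $x+z_j$. Hence
$$\Gamma_z=\Gamma'_z\prod_{j=1}^{50}\beta^j(x+z_j),\qquad|\Gamma'_z|\le q_z,$$
where, on each tape $j$, the factor $\Gamma_z'$ depends only on remote symbols and on symbols of index smaller than $x+z_j$.

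We use Burkholder's inequality [8] in the following form: for $p\ge2$ and martingale differences $D_i$,
$$\Big\|\sum_iD_i\Big\|_p^2\le C_p\sum_i\|D_i\|_p^2.$$
Group the terms $\Gamma_z$ according to $z_1$. Condition on the other tapes and on the remote symbols, and reveal the remaining symbols of tape $1$ in increasing order. The groups are then martingale differences. Inside each group, repeat the argument with $z_2$ and tape $2$, and so on. After fifty applications,
$$\|\Gamma\|_p^2\le C_p\sum_zq_z^2\le C_pL^{-25}.$$
By Markov's inequality,
$$P_\beta\big(|\Gamma|>L^{-49/4}\big)\le C_pL^{-p/4}.$$

The number of possible choices of the parity of $k_0$, of $k-k_0$, of the key offsets modulo $2N$, and of $x_l,w_l,y_l$ is polynomial in $N$. Since $p$ is arbitrary, all the $\Gamma$ are at most $L^{-49/4}$ in absolute value with probability $1-O(N^{-q})$. As $(8L)^4L^{-49/4}\le N^{-2}$ for large $N$, (G1) then holds for all configurations simultaneously.

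We turn to (G2). Fix the interval $D$ and the inputs $a_k$, $(e_k^j)_{j\le50}$ for $k_0\le k<k_0+L$. Define $v_k\in\mathbb R^{\Lambda_N}$ by
$$v_k(\lambda_k(x+1))=s_k(x),\qquad v_k(\lambda_k(x))=-s_k(x),\qquad x\in D\cap B_k,$$
and $v_k=0$ elsewhere. Then
$$\sum_{x\in D\cap B_k}\sigma^\circ_k(x)=v_k\cdot\eta_{k_0},\qquad|v_k|^2\le2R.$$
All the $v_k$ are supported in one interval of at most $2R$ cells.

For $l<k$,
$$v_k\cdot v_l=\sum_{x\in D\cap B_k}s_k(x)\{v_l(\lambda_k(x+1))-v_l(\lambda_k(x))\}.$$
The value $v_l(\lambda_k(w))$ is determined by the position of the backward path from $w$ at step $l$, and by the symbols which this path reads at that step. By (4.1), the terms of the sum, in increasing order of $x$, are martingale differences when tape $1$ is revealed from left to right and the other tapes are fixed. They are bounded by $2$. Azuma's inequality gives
$$P_\beta\big(|v_k\cdot v_l|>R/L\big)\le2\exp\{-R/(8L^2)\}.$$

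Now $R/L^2$ is of order $N^{3/10}$. The number of choices of the inputs, the offsets, the parity, $D$, $k-k_0$ and $l-k_0$ is at most $\exp\{CN^{1/4}\}$. Hence, with probability $1-O(N^{-q})$, all these scalar products are at most $R/L$ in absolute value.

On this event the Gram matrix of the $L$ vectors $v_k$ has operator norm at most $3R$. The restriction of $\eta_{k_0}$ to their common support has squared norm at most $2R$. Therefore $\sum_k(v_k\cdot\eta_{k_0})^2\le6R^2$, which is (G2). □

4.3. *Proof of Proposition 2.3.* Consider the event that:

- all key symbols equal $+1$;
- $a_k=-1$ for $k<N/2$;
- during these steps, every pump sign which is used agrees with the outcome of operation (ii).

Since $|b|<1$, this event has probability at least $e^{-CN}$. On it, the occupation variables move at unit speed, alternate cells moving in opposite directions. After $\lfloor N/2\rfloor$ steps the cells of $(0,N/2)$ are alternately occupied and empty, with $O(1)$ exceptions.

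Let $G\ge0$ be a nonzero continuous function supported in $(0,1/2)$. For every $\tau>0$, the closed set
$$\mathcal C_\tau=\Big\{\pi:\sup_{t\le\tau}\langle\pi_t,G\rangle\ge\tfrac14\langle1,G\rangle\Big\}$$
thus has averaged probability at least $e^{-CN}$ for large $N$, with $C$ independent of $\tau$.

Paths of finite cost start from $\gamma=\mathbf 1_{[-1,0]}$, and the level sets of $I_T$ are equicontinuous by (a). Hence $\inf_{\mathcal C_\tau}I_T(\cdot|\gamma)\to\infty$ as $\tau\downarrow0$. This contradicts the upper bound. □

**5. The stationary state.** We deduce Theorem 2.2 from Theorem 2.1. The strategy is that of [6, 12]: on a long time interval the initial profile is forgotten at small cost. We give a direct proof, valid for every $E$. In this section the constants depend only on $E$ and $\rho_\pm$.

Write $I(\pi)=I_T(\pi|\pi_0)$ and $w_t=\pi_t-\bar\rho$. Since $\bar\rho$ is stationary, for $\gamma=\pi_0$ we have
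$$\mathcal L_H(\pi)=\langle w_T,H_T\rangle-\langle w_0,H_0\rangle-\int_0^T\big\langle w_t,\ \partial_tH_t+\tfrac12\Delta H_t+\tfrac E2(1-\pi_t-\bar\rho)\nabla H_t\big\rangle\,dt.\tag{5.1}$$

LEMMA 5.1. *If $T\ge1$ and $I(\pi)<\infty$, then*
$$\int_0^T\|w_t\|_2^2\,dt\le C\big\{1+\sqrt{T\,I(\pi)}\big\}.$$

PROOF. Let $G$ solve
$$\partial_tG+\tfrac12\Delta G+\tfrac E2(1-\pi-\bar\rho)\nabla G=-w,\qquad G_T=0,\qquad G_t(\pm1)=0.$$
The drift and the source are bounded, so this problem has a solution with $\partial_tG$ and $\Delta G$ in $L^2$ [16].

Let $\kappa=|E|+1$ and $\psi(u)=2(e^{2\kappa}-e^{\kappa(u+1)})$. Then $\psi\ge0$ and $\frac12\psi''+\frac{|E|}2|\psi'|\le-1$. The maximum principle gives $|G|\le\psi\le C$. Multiplying the equation by $G$ and integrating, we then obtain $\int_0^T\|\nabla G_t\|_2^2\,dt\le CT$.

Optimizing over the multiples of $H$ in the definition of $I$ shows that
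$$\mathcal L_H(\pi)^2\le2I(\pi)\int_0^T\|\nabla H_t\|_2^2\,dt.$$
By density, this inequality extends to $H=G$. Finally, (5.1) gives
$$\mathcal L_G(\pi)=\int_0^T\|w_t\|_2^2\,dt-\langle w_0,G_0\rangle,$$
and the lemma follows. □

LEMMA 5.2. *Let $\theta:[0,T]\to[0,1]$ be Lipschitz, and let $\pi^\theta_t=\bar\rho+\theta(t)w_t$. Then*
$$I(\pi^\theta)\le I(\pi)+C\int_{\{0<\theta<1\}}\Big\{\frac{\theta'(t)^2}{1-\theta(t)}+1\Big\}\|w_t\|_2^2\,dt.$$

PROOF. We have
$$\chi(\pi^\theta)=\theta\chi(\pi)+(1-\theta)\chi(\bar\rho)+\theta(1-\theta)w^2.$$
In particular, $\chi(\pi^\theta)\ge\theta^2\chi(\pi)+c(1-\theta)$ with $c=\min\chi(\bar\rho)>0$. By (5.1),
$$\mathcal L_H(\pi^\theta)=\mathcal L_{\theta H}(\pi)+\int_0^T\big\{\theta'\langle w,H\rangle-\tfrac E2\theta(1-\theta)\langle w^2,\nabla H\rangle\big\}\,dt.$$
Poincaré's inequality and the bound $|w|\le1$ give
$$J_H(\pi^\theta)\le J_{\theta H}(\pi)+\int_0^T\Big\{C\big(|\theta'|+\theta(1-\theta)\big)\|w\|_2\|\nabla H\|_2-\frac c2(1-\theta)\|\nabla H\|_2^2\Big\}\,dt.$$
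Approximating $\theta$ by smooth functions shows that $J_{\theta H}(\pi)\le I(\pi)$. It remains to maximize the integrand over the value of $\|\nabla H\|_2$. □

PROOF OF THEOREM 2.2. Let $T$ be a positive integer and $I(\pi)<\infty$. By Lemma 5.1, there is an integer $0\le l<T$ such that
$$\int_l^{l+1}\|w_t\|_2^2\,dt\le C\big\{1+\sqrt{T\,I(\pi)}\big\}/T.$$
We apply Lemma 5.2 in two ways.

First, let $\theta=0$ before $l$, $\theta=1-(l+1-t)^2$ on $[l,l+1]$, and $\theta=1$ afterwards. The path $\pi^\theta$ joins $\bar\rho$ to $\pi_T$. Hence
$$V(\pi_T)\le I(\pi)+C\big\{1+\sqrt{T\,I(\pi)}\big\}/T.\tag{5.2}$$

Second, let $\pi$ solve (2.1), so that $I(\pi)=0$. Let $\theta=1$ before $l$, $\theta=1-(t-l)^2$ on $[l,l+1]$, and $\theta=0$ afterwards. We find that every $\gamma\in\mathcal M$ can be joined to $\bar\rho$, in time $T$, at cost at most $C/T$.

*Upper bound.* Let $T$ be an even integer. By stationarity, $\mu_N(\pi^N\in\mathcal C)$ is at most the maximum of $\mathbb P(\pi_T^N\in\mathcal C)$ over all initial states. Take a subsequence which attains the upper limit, and along which the empirical densities of the maximizing states converge to some $\gamma$. Theorem 2.1 gives
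$$\limsup_{N\to\infty}\frac1N\log\mu_N(\pi^N\in\mathcal C)\le-\inf\{I_T(\pi|\gamma):\pi_T\in\mathcal C\}.$$
Fix $0\le A<\inf_{\mathcal C}V$; if there is no such $A$, the bound is trivial. By (5.2), for large $T$ the infimum on the right is at least $A$, whatever $\gamma$ is. This proves the upper bound.

*Lower bound.* Let $\rho\in\mathcal O$ with $V(\rho)<\infty$, and let $\delta>0$. Choose a path from $\bar\rho$ to $\rho$ of cost at most $V(\rho)+\delta$. Starting from any $\gamma$, go to $\bar\rho$ at cost at most $\delta$, wait there, and then follow this path. The total duration $T$ may be taken to be an even integer independent of $\gamma$. The cost of a concatenation is at most the sum of the costs, since $J_H$ is additive over time intervals. Therefore
$$\inf\{I_T(\pi|\gamma):\pi_T\in\mathcal O\}\le V(\rho)+2\delta\qquad\text{for all }\gamma\in\mathcal M.$$

By stationarity, $\mu_N(\pi^N\in\mathcal O)$ is at least the minimum of $\mathbb P(\pi^N_T\in\mathcal O)$ over all initial states. Passing to a subsequence as above and applying Theorem 2.1, we obtain
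$$\liminf_{N\to\infty}\frac1N\log\mu_N(\pi^N\in\mathcal O)\ge-V(\rho)-2\delta.$$
Since $\rho$ and $\delta$ are arbitrary, the theorem is proved. □
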